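# Fair representation by a double count and a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv proved two theorems on almost fair representation. One concerns independent sets in paths and cycles, and the other concerns perfect matchings in a three-coloured $K_{n,n}$. We give short proofs of both from first principles. The first is a single double count modulo 2, with no use of the Borsuk–Ulam theorem, Tucker's lemma or Schrijver's theorem. The second chooses a matching whose error vector has the largest angle. This argument also lets us prescribe which colour may fall short.

## 1. Results and previous work

The paper [1] has two main results, which are contained in Theorems A and B below.

**Theorem A.** Let $V_1,\dots,V_m$ be a partition of the vertices of a graph $G$ into nonempty classes.

1. If $G$ is a path, there is an independent set $S$ whose deficits $b_i=|V_i|/2-|S\cap V_i|$ satisfy
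$$0\le b_i\le 1\ \text{ for all } i,\qquad \sum_i b_i\le m/2 .$$
2. If $G$ is a cycle and $j\in[m]$, there is an independent set $S$ with $|S\cap V_i|\ge |V_i|/2-1$ for all $i$, and $|S\cap V_j|=\lfloor |V_j|/2\rfloor$.

This contains Theorems 1.7 and 1.8 of [1], and also its Conjecture 1.6. (The word "integers" in Theorem 1.7 and Conjecture 1.6 is discussed at the end of Section 2.)

**Theorem B** ([1, Theorem 6.1]). Let $E(K_{n,n})$ be the disjoint union of $E_1,E_2,E_3$. There is a perfect matching $F$ with
$$\lfloor |E_i|/n\rfloor-1\le |F\cap E_i|\le\lceil |E_i|/n\rceil+1\qquad(i=1,2,3).$$

Theorem 1.10 in the introduction of [1] asserts more than Theorem B. It says that the $-1$ is needed for only one class, which may be chosen in advance. Section 6 of [1] proves only Theorem B. We prove the stronger assertion as well, in the following form.

**Theorem C.** Let $E(K_{n,n})$ be the disjoint union of $E_1,E_2,E_3$. Let $t_1,t_2,t_3$ be integers with $0\le t_i\le |E_i|/n$ and $t_1+t_2+t_3\le n-1$. Then some perfect matching has at least $t_i$ edges in $E_i$ for each $i$.

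### Previous proofs

*Paths and cycles.* The proofs in [1] use the Borsuk–Ulam theorem and Schrijver's theorem on stable Kneser graphs. The simplest earlier proof I know is by Alishahi and Meunier [2], who were the first to obtain both bounds of Theorem A(1) simultaneously. They construct a labelling of $\{+,-,0\}^n\setminus\{0\}$ and apply the octahedral Tucker lemma. Black et al. [4] give topological generalisations. Haviv [6] showed that the search problem for cycles is PPA-complete.

*Matchings.* The proof of Theorem B in [1] has five ingredients:

- simple connectivity of a complex of permutations;
- six boundary matchings obtained from König's edge-colouring theorem;
- a connectivity lemma to join them;
- a hexagonal form of Sperner's lemma;
- a final case analysis of matrices.

Othman and Berger [9] later gave a combinatorial proof. I had access only to its abstract, so I cannot compare with it in detail. For $m$ colours, Alon [3] proved an error bound independent of $n$, and Hogan, Scott and Tsarev [7] obtained $O(m^2)$. These general bounds do not give Theorem B.

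### What is new

The proofs of Theorems A and B are new, and they quote no outside result.

- Theorem A follows from one counting lemma. Its proof replaces both the labelling of [2] and Tucker's lemma itself.
- Theorem B needs no boundary construction, Sperner lemma, divisibility reduction or case analysis. Of the five ingredients above, only the first has a counterpart, an elementary lemma on transpositions.
- Theorem C gives [1, Theorem 1.10] as stated there. I have not found an earlier proof of it.

Several ideas are borrowed. Exchanging the roles of odd and even vertices at cuts comes from [1]. Induction modulo 2 is the method of Fan [5], and Meunier [8] used a cubical theorem of Fan to split necklaces constructively. For a partition into triples, Lemma 1 is a parity statement found in Petrov [10]. Identity (1) below appears in Alon [3], who credits discussions with Berger and Seymour. The proof of Lemma 2 is the textbook argument that the identity permutation is even.

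## 2. Paths and cycles

Let $V_1,\dots,V_m$ be disjoint subsets of $[n]$, each of **odd** size. They need not cover $[n]$. For a finite set $C$ of real numbers, called cuts, define
$$s_C(u)=(-1)^u\prod_{c\in C}\operatorname{sgn}(u-c)\quad(u\in[n]),\qquad f_i(C)=\sum_{u\in V_i}s_C(u).$$

If $C\subseteq[n]$, then $s_C$ vanishes on $C$ and **alternates in sign along $[n]\setminus C$**. Indeed, consecutive elements $u<v$ of $[n]\setminus C$ have $v-u-1$ cuts between them, so
$$s_C(v)/s_C(u)=(-1)^{v-u}(-1)^{v-u-1}=-1.$$

A *$k$-transversal* is a set consisting of one element from each of $V_1,\dots,V_k$. A $k$-transversal $C$ is *balanced* if $f_1(C)=\dots=f_k(C)=0$.

**Lemma 1.** For $0\le k\le m$, the number $N_k$ of balanced $k$-transversals is odd.

*Proof.* We have $N_0=1$. Let $k\ge1$. Take a $(k-1)$-transversal $C$, and slide one extra cut $g$ through the positions $\frac12,\frac32,\dots,n+\frac12$. Call $g$ *good for $C$* if
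$$f_i(C\cup\{g\})=0\ \text{ for all } i<k,\qquad f_k(C\cup\{g\})>0 .$$
For $u\in[n]$, call $(C,u)$ a *switch* if exactly one of $u-\frac12$ and $u+\frac12$ is good for $C$. We count all switches modulo 2 in two ways.

At the two end positions of $g$, the sign vectors are $s_C$ and $-s_C$. Also $f_k(C)$ is odd, hence nonzero. So exactly one end is good if $C$ is balanced, and neither end is good otherwise. Thus $C$ has an odd number of switches exactly when it is balanced. The total number of switches is therefore congruent to $N_{k-1}$.

Now sort the switches by the location of $u$. Moving the extra cut across $u$ changes only the sign of $u$. So there is no switch if $u\in C$ or $u\notin V_1\cup\dots\cup V_k$. Otherwise let $u\in V_i$, where $i\le k$, and put $D=C\cup\{u\}$. At the two positions $u\pm\frac12$, the $i$th sum takes the two values $f_i(D)\pm1$, and the $j$th sum equals $f_j(D)$ for every $j\ne i$.

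- **$i=k$.** Here $f_k(D)$ is even, so exactly one of $f_k(D)\pm1$ is positive if and only if $f_k(D)=0$. Hence $(C,u)$ is a switch exactly when $D$ is a balanced $k$-transversal. This gives $N_k$ switches.
- **$i<k$.** Here $(C,u)$ is a switch exactly when $|f_i(D)|=1$, $f_k(D)>0$, and $f_j(D)=0$ for all other $j<k$. This condition depends only on $D$. Each such $D$ comes from exactly two pairs $(C,u)$, since $u$ can be either element of $D\cap V_i$. This gives an even number of switches.

Hence $N_k\equiv N_{k-1}\pmod 2$. ∎

**Proof of Theorem A(1).** For each class of even size, append a new vertex to the end of the path and add it to that class. Number the vertices along the longer path, and take a balanced $m$-transversal $C$.

Since $s_C$ alternates, the positive vertices form an independent set, and so do the negative vertices. Each of these sets has $\lfloor|V_i|/2\rfloor$ vertices in the enlarged $i$th class.

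Now delete the new vertices. In an odd class both sets have deficit $\frac12$. In an even class both deficits are $0$ or $1$, and they are not both $1$. So the deficits of the two sets total at most $m$, and one of the sets has total deficit at most $m/2$. ∎

**Proof of Theorem A(2).** Discard one vertex from each even class other than $V_j$, and number the remaining vertices in cyclic order. All classes except possibly $V_j$ are now odd. Apply Lemma 1 to the odd classes, and discard the resulting balanced transversal $C$ too.

An even number of vertices remain, so the signs $s_C$ alternate all the way around the cycle. Hence the set $S$ of positive vertices is independent. It contains half of the remaining vertices of each class to which the lemma was applied. It also contains half of all remaining vertices, and hence half of those in $V_j$. We discarded at most two vertices from each class and at most one from $V_j$, which gives the stated bounds. ∎

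**Remark.** Theorem 1.7 and Conjecture 1.6 of [1] call the $b_i$ integers, but the proof there produces nonnegative real numbers. Theorem A uses that reading, as does [2]. If integers of either sign are allowed, Theorem 1.7 is trivial: take $S$ to be the odd vertices. With nonnegative integers it is false. Split the path $1,\dots,9$ into three triples, one of them $\{1,3,5\}$. Then $S$ would need two vertices in two classes and one in the third, and the only independent set of size five does not have this property.

## 3. Three colours in $K_{n,n}$

Identify $\sigma\in S_n$ with the perfect matching $\{(r,\sigma(r)):r\in[n]\}$. Its *neighbours* are the permutations $\sigma\alpha$ with $\alpha$ a transposition. Passing to a neighbour is a *swap*: it replaces two edges by two others. This defines a connected graph on $S_n$, and we write $\sigma\sim\tau$ for adjacency. Put
$$x(\sigma)=\big(|\sigma\cap E_i|\big)_{i=1}^3,\qquad \mu=\big(|E_i|/n\big)_{i=1}^3,\qquad d(\sigma)=x(\sigma)-\mu .$$
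The error vectors $d(\sigma)$ lie in the plane $y_1+y_2+y_3=0$, which we identify isometrically with $\mathbb C$.

Every edge lies in a fraction $1/n$ of the perfect matchings, so $\sum_\sigma d(\sigma)=0$. Among the swaps at $\sigma$, each edge outside $\sigma$ enters once, and each edge of $\sigma$ leaves $n-1$ times. Therefore
$$\sum_{\rho\sim\sigma}\big(d(\rho)-d(\sigma)\big)=\big(n\mu-x(\sigma)\big)-(n-1)x(\sigma)=-n\,d(\sigma).\tag{1}$$

If all error vectors were long, we could choose their angles consistently as real numbers. A matching of largest angle would then contradict (1). The next two lemmas make this precise.

A *square* is a closed walk $\sigma,\ \sigma\alpha,\ \sigma\alpha\beta,\ \sigma\beta,\ \sigma$, where $\alpha\neq\beta$ are transpositions. Its third step uses the transposition $\alpha^\beta=\beta\alpha\beta$.

**Lemma 2.** Let real numbers $\omega(\sigma,\tau)=-\omega(\tau,\sigma)$ be given for all $\sigma\sim\tau$. If $\omega$ sums to zero around every square, then there is $\theta:S_n\to\mathbb R$ with $\omega(\sigma,\tau)=\theta(\tau)-\theta(\sigma)$.

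*Proof.* It suffices to show that $\omega$ sums to zero on every closed walk, since we can then define $\theta$ by summing along walks from the identity. A closed walk from a given vertex is a word in transpositions whose product is the identity. The moves
$$\alpha\alpha\to\text{(empty word)},\qquad \alpha\beta\to\beta\,\alpha^\beta\quad(\alpha\ne\beta)\tag{2}$$
preserve both the product and the sum of $\omega$.

Suppose at least two letters move $n$. Choose two with no such letter between them. Use the second move to carry the left one rightwards until they are adjacent; it still moves $n$. Now either they cancel, or we can apply $(a\,n)(b\,n)\to(b\,n)(a\,b)$. In both cases fewer letters move $n$.

We cannot be left with exactly one such letter, because the product fixes $n$. So we can eliminate them all. Repeating with $n-1,n-2,\dots$ gives the empty word. ∎

**Lemma 3.** Suppose $d$ never vanishes. Let $\theta(\sigma)\in\mathbb R$ be an argument of $d(\sigma)$ for each $\sigma$, with $|\theta(\sigma)-\theta(\tau)|\le\pi$ whenever $\sigma\sim\tau$. Then there are $\sigma\sim\tau$ such that $\theta(\sigma)-\theta(\tau)=\pi$ and $d(\rho)\in\mathbb R\,d(\sigma)$ for every $\rho\sim\sigma$.

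*Proof.* Since $\sum_\sigma d(\sigma)=0$, the function $\theta$ is not constant. By connectivity, some maximiser $\sigma$ of $\theta$ has a neighbour $\tau$ with $\theta(\tau)<\theta(\sigma)$.

For every $\rho\sim\sigma$ we have $\theta(\rho)-\theta(\sigma)\in[-\pi,0]$, so $\operatorname{Im}\big(d(\rho)/d(\sigma)\big)\le0$. By (1) these imaginary parts sum to zero, so they all vanish. For $\rho=\tau$ this forces $\theta(\tau)=\theta(\sigma)-\pi$. ∎

**Proof of Theorem B.** We show that $\|d(\sigma)\|\le2$ for some $\sigma$, in the Euclidean norm. The coordinates of $d(\sigma)$ sum to zero, so each then has absolute value strictly less than $2$. As $x(\sigma)$ is integral, this gives the theorem.

Suppose instead that $\|d(\sigma)\|>2$ for all $\sigma$. A swap removes two edges and adds two, so for $\sigma\sim\tau$,
$$\|d(\sigma)-d(\tau)\|^2\le 8<\|d(\sigma)\|^2+\|d(\tau)\|^2 .$$
Hence the signed angle $\omega(\sigma,\tau)$ from $d(\sigma)$ to $d(\tau)$ lies in $(-\pi/2,\pi/2)$. Its sum around a square is a multiple of $2\pi$ of absolute value less than $2\pi$, so it is zero.

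Take $\theta$ from Lemma 2, and add a constant so that $\theta(\mathrm{id})$ is an argument of $d(\mathrm{id})$. By connectivity, $\theta(\sigma)$ is then an argument of $d(\sigma)$ for every $\sigma$. Neighbouring values differ by less than $\pi/2$, contradicting Lemma 3. ∎

## 4. Prescribing the class that falls short

This section is not needed for Theorems A and B. Call a square *small* if its transpositions $\alpha,\beta$ share a point. The four matchings of a small square have at least $n-3$ edges in common.

**Lemma 4.** In Lemma 2 it suffices to assume that $\omega$ sums to zero around small squares.

*Proof.* For disjoint transpositions, say $(34)$ and $(12)$, we have
$$(34)(12)\ \leftrightarrow\ (13)(14)(13)(12)\ \leftrightarrow\ (12)(23)(24)(23)\ \leftrightarrow\ (12)(34).$$
Each arrow is a sequence of moves (2), or their reverses, involving only transpositions that share a point. So the first and last words have the same sum from any starting vertex. Thus $\omega$ sums to zero around the remaining squares too. ∎

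**Proof of Theorem C.** In the plane $y_1+y_2+y_3=n$, consider the triangle
$$T=\{y: y_i\ge t_i\text{ for }i=1,2,3\}.$$
It contains $\mu$, and it has nonempty interior because $\sum_i t_i<n$. Suppose that no $x(\sigma)$ lies in $T$. Draw each swap $\sigma\sim\tau$ as the segment from $x(\sigma)$ to $x(\tau)$.

*Step 1: a segment can meet $T$ only at a corner.* Suppose the segment contains $y\in T$. Its endpoints are outside $T$, so for some $i$ and $j$,
$$x_i(\sigma)\le t_i-1,\qquad x_j(\tau)\le t_j-1 .$$
Since $y$ lies strictly between the endpoints, integrality gives
$$x_i(\tau)\ge t_i+1,\qquad x_j(\sigma)\ge t_j+1 .$$
Thus $i\neq j$. A swap replaces only two edges, so all four inequalities are equalities, and the swap replaces two edges of colour $j$ by two of colour $i$. The conditions $y_i\ge t_i$ and $y_j\ge t_j$ now force $y$ to be the midpoint of the segment. Hence $y_i=t_i$ and $y_j=t_j$, so $y$ is a corner.

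*Step 2: the angles can be chosen consistently.* Fix $p$ in the interior of $T$. No segment contains $p$, so the signed angle $\omega(\sigma,\tau)\in(-\pi,\pi)$ from $x(\sigma)-p$ to $x(\tau)-p$ is well defined.

Consider a small square. Since $\sum_i(t_i-1)<n-3$, some colour $i$ occurs at least $t_i$ times among its common edges. Its four segments therefore lie in the half-plane $y_i\ge t_i$.

Take the ray from $p$ through the midpoint of the side $y_i=t_i$ of $T$. Inside $T$ it misses the four segments by Step 1. Outside $T$ it misses them because $y_i<t_i$ there. The argument about $p$ has a continuous branch off this ray, so $\omega$ sums to zero around the square.

By Lemma 4 we can choose arguments $\theta_p(\sigma)$ of $x(\sigma)-p$ that differ by less than $\pi$ on neighbours, with $\theta_p(\mathrm{id})\in[0,2\pi)$. By connectivity these numbers are bounded independently of $p$. Let $p\to\mu$ and pass to a convergent subsequence. Since $x(\sigma)\ne\mu$ for all $\sigma$, the limit $\theta$ satisfies the hypotheses of Lemma 3.

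*Step 3: one exchange finishes the proof.* Take $\sigma\sim\tau$ from Lemma 3. Their error vectors point in opposite directions, so their segment contains $\mu\in T$. By Step 1, after renaming colours, the swap replaces two edges of colour 1 by two of colour 2, and
$$\mu=(t_1,t_2,\mu_3),\qquad x(\sigma)=(t_1+1,\ t_2-1,\ \mu_3).$$
Here $\mu_3=n-t_1-t_2\ge t_3+1\ge1$, so $\sigma$ has an edge of colour 3. Also $d(\sigma)=(1,-1,0)$, so by Lemma 3 no swap at $\sigma$ changes the number of edges of colour 3.

Relabel the vertices so that $\sigma$ is the diagonal and the matrix of colours begins with
$$\begin{pmatrix}1&2&*\\ 2&1&*\\ *&*&3\end{pmatrix}.$$
Swapping $(1,1),(3,3)$ for $(1,3),(3,1)$ preserves the number of edges of colour 3. So one of the new edges has colour 1 or 2. Transposing if necessary, assume it is $(1,3)$. One of $(2,1)$ and $(2,2)$ has the other of these two colours.

These two edges, together with the edges $(r,r)$ for $r\ge4$, form a matching with colour counts $(t_1,t_2,\mu_3-1)$. Complete it to a perfect matching. Its count vector lies in $T$, a contradiction. ∎

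**Corollary** ([1, Theorem 1.10]). Let $m\in\{2,3\}$, let $E_1,\dots,E_m$ partition $E(K_{n,n})$ into nonempty classes, and let $j\in[m]$. There is a perfect matching $F$ with
$$|F\cap E_i|\ge\lfloor|E_i|/n\rfloor\quad(i\ne j),\qquad |F\cap E_j|\ge\lfloor|E_j|/n\rfloor-1 .$$

*Proof.* If $m=2$, put $E_3=\varnothing$. If some $\mu_i$ is not an integer, apply Theorem C with $t_i=\lfloor\mu_i\rfloor$ for all $i$. Otherwise $\mu_j\ge1$, and we apply it with $t_j=\mu_j-1$ and $t_i=\mu_i$ for $i\ne j$. ∎

The assumption $E_j\ne\varnothing$ is necessary. To see this, let $E_1,E_2$ be the two perfect matchings of $K_{2,2}$, and take $E_3=\varnothing$ and $j=3$.
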